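# An elementary proof of the column number theorem for 3-modular matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paat, Walsh and Xu proved that, for large $r$, the maximum number of pairwise non-parallel columns of a rank-$r$ 3-modular matrix is $\binom{r+1}{2}+2(r-1)$. We give a short, self-contained proof that uses no matroid structure theory and no enumeration of matrices. The same proof shows that there are exactly three extremal matrices in each sufficiently large rank.

## 1. Introduction

An integer matrix with $r$ rows and rank $r$ is *$\Delta$-modular* if all its $r\times r$ minors have absolute value at most $\Delta$. Let $s(\Delta,r)$ be the maximum number of pairwise non-parallel columns of such a matrix.

Heller [3] proved that $s(1,r)=\binom{r+1}{2}$. The formula $s(2,r)=\binom{r+1}{2}+r-1$ is due to Oxley and Walsh [6] for large $r$, and to Lee, Paat, Stallknecht and Xu [5] for $r\ge 6$. In general $s(\Delta,r)=O(\Delta r^2)$ [4, 9], and $s(\Delta,r)\le\binom{r+1}{2}+80\Delta^7r$ for large $r$ [7]. Put
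$$f(r)=\binom{r+1}{2}+2(r-1),\qquad\text{so that}\qquad f(r)-f(r-1)=r+2 .$$

**Theorem 1** (Paat, Walsh and Xu [8]). *For all sufficiently large $r$, we have $s(3,r)=f(r)$.*

To my knowledge, the proof in [8] is the only previous one. It reduces to matroids with a spanning clique using three theorems of extremal matroid theory, due to Geelen–Nelson–Walsh, Geelen–Nelson and Geelen–Whittle. It then applies structural results from [7], examines more than seventy pairs of columns, and finishes with further case analyses.

**What is new.** We prove Theorem 1 from first principles, without using any result of the papers cited. We also determine the extremal matrices. Three were constructed in [5, 8], and we show that there are no others.

**Theorem 2.** *For all sufficiently large $r$, exactly three matrices attain $s(3,r)$, up to the action of $\mathrm{GL}_r(\mathbb Z)$ and up to permuting and rescaling columns.*

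The proof has two independent parts.

* Proposition A replaces the case analysis. If $X\subset\mathbb Z^k$ has at least $k+3$ points and its difference set $X-X$ is 3-modular, then $X$ is a Lawrence prism and no new direction can be added to $X-X$.
* Proposition B replaces the matroid theory. If every contraction loses at least $r+2$ directions, then modulo a subspace of bounded dimension the columns form a graph whose multiple edges all meet one vertex.

The pigeonhole principle connects the two parts. As in [8], we do not optimize the threshold on $r$; ours is effective but very large.

**Credit for ideas.** Observation (2) below is the "stack" argument of [7]. Lemmas 4 and 6 are variants of the circuit and spike arguments of [5, 7], and Lemma 5 goes back to Heller. The shape obtained in Proposition B resembles the one obtained in [7, 8] under the assumption of a spanning clique. Lemma 1 recasts the constructions of [5, 8]; the first of these is written as a difference set in [1]. The cut argument in Proposition A also appears in [7, 8].

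## 2. Indices

Let $L$ be a lattice. The *index* of a linearly independent set $I\subset L$ is
$$\operatorname{ind} I=[\,L\cap\operatorname{span}I:\mathbb ZI\,].$$
It depends only on the group $\mathbb ZI$. For $r$ vectors in $\mathbb Z^r$ it is the absolute value of their determinant.

A finite set $A\subset L$ is *$\Delta$-modular* if all its independent subsets have index at most $\Delta$, and *unimodular* if this holds with $\Delta=1$. The *directions* of $A$ are the lines spanned by its nonzero elements, and $\varepsilon(A)$ is their number. A *flat* is a subspace spanned by elements of $A$. For a flat $V$, let $A/V$ be the image of $A$, as a set, in the lattice $L/(L\cap V)$. We write $A/e$ for $A/\mathbb Re$.

If the disjoint union $I\cup J$ is independent, a block triangular determinant gives
$$\operatorname{ind}(I\cup J)=\operatorname{ind}I\cdot\operatorname{ind}(J/\operatorname{span}I).\tag{1}$$
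In particular, passing to a subset cannot increase the index, so a matrix is $\Delta$-modular exactly when its set of columns is. If $A$ is 3-modular and $V$ is a flat, then (1) shows that $A/V$ is 3-modular. Since $2\cdot2>3$, it also shows that
$$A\cap V\text{ is not unimodular}\ \Longrightarrow\ A/V\text{ is unimodular}.\tag{2}$$

Let $B$ be independent and let $x\in L\cap\operatorname{span}B$. Write $B-b+x$ for $B$ with $b$ replaced by $x$. By Cramer's rule,
$$\text{the coordinate of $x$ at $b\in B$ is either $0$ or }\pm\operatorname{ind}(B-b+x)/\operatorname{ind}B.\tag{3}$$
Hence a 3-modular set of rank $k$ has at most $7^k$ elements.

## 3. Difference sets

Throughout this section $L$ has rank $k\ge1$. A *prism* in $L$ is a set
$$X=\{x_i+jv:\ 1\le i\le k,\ \ j=0,\dots,h_i\},$$
where $v,x_2-x_1,\dots,x_k-x_1$ is a basis of $L$ and the *heights* $h_i$ are nonnegative integers with sum $3$. Thus $|X|=k+3$. These are the lattice point sets of the Lawrence prisms [2] of normalized volume 3. The vectors $\pm v$ are determined by $X$, being the only nonzero differences that occur three times. Put
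$$D(X)=(X-X)\cup\{\pm2v,\pm3v\}.$$

**Lemma 1.** *If $X$ is a prism, then $D(X)$ is 3-modular and $\varepsilon(D(X))=\varepsilon(X-X)=f(k)$.*

*Proof.* The directions are those of $v$ and of the vectors $x_j-x_i+nv$ with $i<j$ and $-h_i\le n\le h_j$. Their number is $1+\binom k2+3(k-1)=f(k)$.

Regard $\pm(x_j-x_i+nv)$ as an edge $ij$, and a multiple of $v$ as a loop. Any $k$ independent elements of $D(X)$ span modulo $v$, so they form a spanning tree $T$ on $\{1,\dots,k\}$ together with one more edge or loop. Replace this last element by the signed sum around the unique cycle. The result is $nv$ with $|n|\le3$: this is clear for a loop, and otherwise each vertex $i$ of the cycle contributes at most $h_i$ to $|n|$. As $T\cup\{v\}$ is a basis of $L$, the index is $|n|$. ∎

**Proposition A.** *Let $X\subset L$ with $|X|\ge k+3$, and let $D\subset L$ be a 3-modular set containing $X-X$. Then $X$ is a prism and $D\subseteq D(X)$.*

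The next two lemmas find the vector $v$. In both, $X$ and $D$ are as in Proposition A.

**Lemma 2.** *If all nonzero elements of $X-X$ are primitive, then $X$ contains six distinct points of the form $x_i,\ x_i+v$ $(i=1,2,3)$.*

*Proof.* We use Gale duality. Let $Y\subseteq X$ consist of a maximal affinely independent subset and two more points. Let $E=\{\nu\in\mathbb Z^Y:\sum_y\nu_y=0\}$. The map $\nu\mapsto\sum_y\nu_y\,y$ sends $E$ onto the group $L_Y$ generated by $Y-Y$, which has rank $|Y|-3$. Its kernel $\Lambda$ has a basis $\lambda,\mu$. Put $g_y=(\lambda_y,\mu_y)\in\mathbb Z^2$ and $g(P)=\sum_{y\in P}g_y$, so that $g(Y)=0$. We need two facts.

(i) *If $P,Q\subseteq Y$ are disjoint, then $|\det(g(P),g(Q))|\le3$.*

Assume the determinant is nonzero. Then $P$, $Q$ and $Y\setminus(P\cup Q)$ are nonempty. Choose a spanning tree on each, and let $I$ consist of the $|Y|-3$ differences along the edges. The signed incidence vectors of the edges generate the kernel of the surjection
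$$\psi:E\to\mathbb Z^2,\qquad \psi(\nu)=\Big(\sum_{y\in P}\nu_y,\ \sum_{y\in Q}\nu_y\Big).$$
So $L_Y/\mathbb ZI\cong E/(\Lambda+\ker\psi)\cong\mathbb Z^2/\psi(\Lambda)$, a group of order $|\det(g(P),g(Q))|$. Hence $I$ is independent, and this order is at most $\operatorname{ind}I\le3$.

(ii) *If $a\in\mathbb Z^2$ is primitive, then $\det(a,g_y)$ is odd for at least four $y\in Y$.*

These numbers are the entries of $\nu=a_1\mu-a_2\lambda\in\Lambda$. They are not all even, since $\nu/2\notin\Lambda$. The number of odd entries is even, since the entries sum to zero. If only $\nu_y$ and $\nu_{y'}$ were odd, then $y-y'\in2L$ would not be primitive. This proves (ii).

Fix a primitive $a\in\mathbb Z^2$. By (ii), the sum $\sigma=\frac12\sum_y|\det(a,g_y)|$ is at least 2. Let $P$ be the set of $y$ for which $g_y$ is a positive multiple of $a$, and write $g(P)=ma$. Applying (i) with $Q=\{y:\det(a,g_y)>0\}$ gives $m\sigma\le3$, so $m\le1$. Therefore the nonzero $g_y$ are distinct and primitive, and their set $\Gamma$ satisfies
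$$\sum_{g\in\Gamma}|\det(a,g)|\le6\qquad\text{for all }a\in\Gamma.\tag{4}$$

Suppose that $a,a'\in\Gamma$ are congruent modulo 2 and that $a'\ne\pm a$. Then $\det(a,a')$ is even and nonzero. By (ii) and (4), it is $\pm2$, exactly four $g\in\Gamma$ have $\det(a,g)=\pm1$, and all other terms of (4) vanish. By symmetry and parity, the same four have $\det(a',g)=\pm1$. Being distinct, they realize all four sign patterns. Hence $\sum_{g\in\Gamma}\det(a,g)=\pm2$, contradicting $g(Y)=0$.

So each of the three nonzero classes modulo 2 contains at most two elements of $\Gamma$, and if it contains two, they are opposite. By (ii), any two of these classes together contain at least four. Thus $\Gamma=\{\pm a,\pm b,\pm c\}$, with one pair in each class. Let $y_g\in Y$ be the point corresponding to $g\in\Gamma$. The relation $\sum_y\det(a,g_y)\,y=0$ reads
$$\det(a,b)\,(y_b-y_{-b})+\det(a,c)\,(y_c-y_{-c})=0.$$
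The two differences are therefore parallel and, being primitive, equal up to sign. By symmetry the same holds for $y_a-y_{-a}$. ∎

**Lemma 3.** *There is a primitive vector $v$, parallel to a nonzero element of $X-X$, such that $D/v$ is unimodular.*

*Proof.* If $X-X$ contains $nv$ with $v$ primitive and $n\ge2$, apply (2).

Otherwise take the points given by Lemma 2, and put $w_1=x_2-x_3$, $w_2=x_3-x_1$ and $w_3=x_1-x_2$. No $w_i$ is parallel to $v$, because four collinear lattice points have a non-primitive difference. The set $D$ contains $v$, $w_i$ and $w_i\pm v$. Every independent subset of $D$ containing $v$ and $w_i$ has index 1, since replacing these two vectors by $w_i+v$ and $w_i-v$ doubles the index.

Suppose that a basis $B\subseteq D$ of $\operatorname{span}D$ contains $v$ and has index $d\in\{2,3\}$. By (3), the coordinates of each $w_i$ on $B\setminus\{v\}$ lie in $\{0,\pm1/d\}$, and they are not all zero. So $w_1,w_2,w_3$ are nonzero in the group $(L\cap\operatorname{span}B)/\mathbb ZB$ of order $d$. Their sum is zero, which forces $d=3$ and $w_1\equiv w_2\equiv w_3$ modulo $\mathbb ZB$. But then they have the same coordinates on $B\setminus\{v\}$, contradicting $w_1+w_2+w_3=0$. Hence every such basis containing $v$ has index 1, and $D/v$ is unimodular by (1). ∎

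*Proof of Proposition A.* Take $v$ from Lemma 3. Let $\bar X$ be the image of $X$ modulo $v$, and let $q_1,\dots,q_m$ be a maximal affinely independent subset of $\bar X$. Then $m\le k$.

Consider any $u=\sum u_iq_i\in D/v$ with $\sum u_i=0$. Given a nonempty proper subset $P$ of $\{1,\dots,m\}$, choose a spanning tree on $\{1,\dots,m\}$ with exactly one edge leaving $P$. Express $u$ in terms of the differences $q_j-q_i$ along this tree. Its coordinate at that edge is $\pm\sum_{i\in P}u_i$, and this lies in $\{0,\pm1\}$ by (3). Taking $P=\{i\}$ and $P=\{i:u_i>0\}$, we find that
$$u=q_j-q_i\quad\text{for some }i,j.\tag{5}$$
Any $q\in\bar X$ is an affine combination $\sum\alpha_iq_i$. Applying (5) to $q-q_i$ shows that each $\alpha_i$ is a nonnegative integer. Hence $\bar X=\{q_1,\dots,q_m\}$.

Let $x_i$ and $x_i+h_iv$, with $h_i\ge 0$, be the two extreme points of $X$ over $q_i$. Then $h=\sum h_i\ge|X|-m\ge3$. The vectors
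$$z_i=(x_{i+1}+h_{i+1}v)-x_i\in D\qquad(\text{indices modulo }m)$$
sum to $hv$, and $z_2,\dots,z_m$ are independent modulo $v$. So $z_1,\dots,z_m$ are independent, with index at least $h$ by (1). Therefore $h=3$, $m=k$ and $|X|=k+3$. The differences $q_i-q_1$ $(i\ge2)$ form a basis of $L/\mathbb Zv$ by unimodularity, so $X$ is a prism.

Finally, let $u\in D$. If $u=nv$, then $|n|\le3$ and $u\in D(X)$. Otherwise (5) gives $u=x_2-x_1+nv$ after relabelling. If $n>h_2$, replacing $z_1$ by $u$ above gives an independent set of index at least 4. So $n\le h_2$. The same argument for $-u$ gives $-n\le h_1$. Thus $u\in X-X$. ∎

## 4. Dense sets

A set $A$ is *symmetric* if $A=-A$. A two-dimensional subspace is a *rich plane* if it contains at least three directions of $A$. For nonzero $e\in A$,
$$\varepsilon(A)-\varepsilon(A/e)=1+\sum_{\text{rich }\Pi\ni e}\big(\varepsilon(A\cap\Pi)-2\big).\tag{6}$$
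Call $A\subset\mathbb Z^r$ *dense* if it is symmetric, 3-modular and of rank $r$, and the quantity (6) is at least $r+2$ for every nonzero $e\in A$.

If $H$ is a hyperplane and $e\in A\setminus H$, then distinct directions in $H$ remain distinct modulo $e$. So a dense set satisfies
$$\varepsilon(A\setminus H)\ \ge\ \varepsilon(A)-\varepsilon(A/e)\ \ge\ r+2.\tag{7}$$

**Lemma 4.** *Let $A$ be $\Delta$-modular. Let $B\subseteq A$ be an independent set containing distinct vectors $e,a_1,\dots,a_t$, where $a_i-e\in A$ for all $i$. Then each $x\in A\cap\operatorname{span}B$ has a nonzero coordinate at no more than $2\Delta$ of the $a_i$. If also $x-e\in A$, the bound improves to $2\Delta-1$.*

*Proof.* Let $d=\operatorname{ind}B$, and let $x_0,x_1,\dots,x_t\in\frac1d\mathbb Z$ be the coordinates of $x$ at $e,a_1,\dots,a_t$. Replacing $a_i$ by $a_i-e$ for all $i$ in a set $J$ preserves the index, and changes the coordinate at $e$ to $x_0+\sum_{i\in J}x_i$. By (3), all these numbers lie in $[-\Delta/d,\Delta/d]$. Comparing the largest with the smallest gives $\sum_{i\ge1}d|x_i|\le2\Delta$. If $x-e\in A$, they remain in this interval after subtracting 1, so $\sum_{i\ge1}d|x_i|\le2\Delta-d$. ∎

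**Lemma 5.** *Let $A$ be symmetric and unimodular, and let $e\in A$ be nonzero.*

*(a) In each rich plane through $e$, the nonzero elements of $A$ are $\pm e,\pm a,\pm(e-a)$ for some $a$.*

*(b) If one such $a$ is chosen in each rich plane through $e$, then these vectors together with $e$ are independent.*

*Proof.* (a) Take a basis $e,b\in A$ of the plane. By (3), the only other possible nonzero elements, up to sign, are $e+b$ and $e-b$. They cannot both occur, since together they have index 2.

(b) Extend $e$ by chosen vectors to a maximal independent family $e,a_1,\dots,a_t$. By Lemma 4, any further chosen vector would lie in the span of $e$ and a single $a_i$. This is impossible, as the planes are distinct. ∎

Now let $A$ be symmetric and 3-modular, and let $V$ be a flat. The *fibre* $A_b$ is the set of elements of $A$ with image $b$ modulo $V$. A nonzero $b\in A/V$ is *heavy* if $|A_b|\ge2$, and *light* otherwise. A *cycle* is a sequence $b_1,\dots,b_m$ in $A/V$, with $m\ge2$ and sum zero, in which any $m-1$ terms are independent. For example, $(b,-b)$ is a cycle for every nonzero $b\in A/V$.

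**Lemma 6.** *Put $M=7^{\dim V}$. There is a set $\Omega\subset V$ of size $M$ such that $A_{b_1}+\dots+A_{b_m}\subseteq\Omega$ for every cycle. Consequently, every cycle has fewer than $M$ heavy terms, and every nonzero $b\in A/V$ satisfies $A_b-A_b\subseteq\Omega$ and $|A_b|\le M$.*

*Proof.* Fix a basis $B\subseteq A$ of $V$, of index $d$. Let $\Omega$ consist of the vectors whose coordinates all lie in $\{0,\pm1/d,\pm2/d,\pm3/d\}$. Let $u=a_1+\dots+a_m\in V$, where $a_i\in A_{b_i}$. If $b\in B$ and $B-b+u$ is independent, then so is $(B-b+u)\cup\{a_1,\dots,a_{m-1}\}$. Replacing $u$ by $a_m$ turns this into a subset of $A$ generating the same group. Hence $\operatorname{ind}(B-b+u)\le3$, and $u\in\Omega$ by (3).

The bound on heavy terms follows from the inequality $|S+T|\ge|S|+|T|-1$ for finite nonempty sets in a real vector space. The last two assertions follow from the cycle $(b,-b)$. ∎

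Below, $O(1)$ denotes a quantity bounded by an absolute constant.

**Proposition B.** *Let $A\subset\mathbb Z^r$ be dense, with $r$ sufficiently large. There are a nonzero flat $K$ of dimension $k=O(1)$ and a basis $c_1,\dots,c_{r-k}$ of $\mathbb Z^r/(\mathbb Z^r\cap K)$ such that every nonzero element of $A/K$ is either some $\pm c_i$ or a light element of the form $c_i-c_j$.*

*Proof.* **Step 1: there is a nonzero flat $F$ of dimension at most 6 such that $A\cap F$ is not unimodular.**

Take any nonzero $e\in A$. We may assume that each rich plane through $e$ meets $A$ in a unimodular set. By Lemma 5(a) and (6), there are at least $r+1$ such planes, and in each we can choose $a\in A$, not parallel to $e$, with $a-e\in A$. Extend $e$ by chosen vectors to a maximal independent family $e,a_1,\dots,a_t$, and let $x$ be a further chosen vector. By Lemma 4, $x$ lies in the span $F$ of $e$ and at most five of the $a_i$. By Lemma 5(b), $A\cap F$ is not unimodular.

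Put $N=A/F$. It is unimodular by (2).

**Step 2: some nonzero element of $N$ lies in at least $r-O(1)$ rich planes of $N$.**

Let $C$ be a longest cycle in $N$ with at most two light terms. By Lemma 6 it has length $O(1)$, so the preimage $W\subseteq\mathbb R^r$ of $\operatorname{span}C$ has dimension $O(1)$. Let $\bar e$ be a term of $C$, and now let $e\in A$ be a preimage of $\bar e$. Since $|A\cap W|=O(1)$, the planes inside $W$ contribute $O(1)$ to (6).

Let $\Pi\not\subseteq W$ be a rich plane of $A$ through $e$. Then $\Pi\cap W=\mathbb Re$, so $\Pi\cap F=\{0\}$. Thus $\Pi$ projects bijectively onto a rich plane $\bar\Pi$ of $N$. By Lemma 5(a), the nonzero elements of $N\cap\bar\Pi$ are $\pm\bar e,\pm a,\pm(\bar e-a)$ for some $a$. Hence $\varepsilon(A\cap\Pi)=3$, and all six vectors have preimages in $A\cap\Pi$.

Since $a\notin\operatorname{span}C$, replacing $\bar e$ in $C$ by the two terms $a$ and $\bar e-a$ gives a longer cycle. By the choice of $C$, one of these two terms is light. Its unique preimage in $A$ spans $\Pi$ together with $e$, so $\bar\Pi$ determines $\Pi$. Each such $\Pi$ contributes 1 to (6), so there are at least $r-O(1)$ of them. This proves Step 2.

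**Step 3: a quotient of $A$ by a flat of dimension $O(1)$ is a graph.**

By Step 2 and Lemma 5, there are independent vectors $\bar e,a_1,\dots,a_t\in N$ with $a_i-\bar e\in N$ and $t\ge r-O(1)$. Extend them to a maximal independent set $B\subseteq N$. By unimodularity, $B$ is a lattice basis and all elements of $N$ have coordinates in $\{0,\pm1\}$.

Let $V\subseteq\mathbb R^r$ be the preimage of $\operatorname{span}(B\setminus\{a_1,\dots,a_t\})$. It is a flat of dimension $r-t=O(1)$ containing $F$, so $A/V$ is unimodular by (2). Let $c_i$ be the image of $a_i$ in $A/V$. By Lemma 4, every nonzero element of $A/V$ has the form $\pm c_i$ or $\pm c_i\pm c_j$ with $i\neq j$.

Let $G$ be the simple graph on $\{1,\dots,t\}$ in which $ij$ is an edge if some $\pm c_i\pm c_j$ occurs. Change the signs of the $c_i$ so that $c_i-c_j$ occurs for each edge $ij$ of a maximal forest of $G$. Then no $c_i+c_j$ occurs, since together with the forest path from $i$ to $j$ it would form a set of index 2. So the edge $ij$ corresponds to the pair $\pm(c_i-c_j)$, and cycles of $G$ give cycles of $A/V$. Call $ij$ heavy if $c_i-c_j$ is heavy in $A/V$.

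**Step 4: some set of $O(1)$ vertices meets all heavy edges.**

Put $M=7^{\dim V}=O(1)$. By Lemma 6, each cycle of $G$ has fewer than $M$ heavy edges. A graph of minimum degree at least $M$ has a cycle longer than $M$, as one sees from the end of a longest path. So every subgraph formed by heavy edges has a vertex of degree less than $M$, and there are at most $Mt$ heavy edges.

Let $\eta_i$ be the number of heavy edges at $i$, and call $i$ *good* if $\eta_i\le t/(4M)$. At most $8M^2$ vertices are not good. Applying (7) to the hyperplane on which the coordinate at $c_i$ vanishes gives
$$r+2\ \le\ |A_{c_i}|+\sum_{j\ne i}|A_{c_i-c_j}|\ \le\ M+\deg_G(i)+M\eta_i .$$
So good vertices have degree at least $3t/4-M$. Any two of them have at least $t/2-2M$ common neighbours, which is at least $3M$ for large $r$.

If there were $M$ disjoint heavy edges with good ends, we could join them cyclically through $M$ further, distinct common neighbours. This would give a cycle with at least $M$ heavy edges. Hence a maximal matching of heavy edges on the good vertices has fewer than $M$ edges. Its ends, together with the vertices that are not good, form a set $U$ of size $O(1)$ meeting all heavy edges.

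Finally, let $K\subseteq\mathbb R^r$ be the preimage of $\operatorname{span}\{c_i:i\in U\}$, and take as basis the images of the remaining $c_i$. For distinct $i,j\notin U$, the fibre over $c_i-c_j$ is the same modulo $K$ as modulo $V$, because elements of $A/V$ have at most two nonzero coordinates. So this fibre has at most one element. ∎

## 5. Proofs of the theorems

**Proposition C.** *If $A\subset\mathbb Z^r$ is dense and $r$ is sufficiently large, then $\varepsilon(A)\le f(r)$. Moreover, $A$ has the same directions as $Y-Y$ for some prism $Y$ in $\mathbb Z^r$.*

*Proof.* Take $K$, $k$ and the $c_i$ from Proposition B. Put $L=\mathbb Z^r\cap K$, and let $X_i$ be the fibre over $c_i$. Let $H_i\subset\mathbb R^r$ be the hyperplane on which the coordinate at $c_i$ vanishes. By (7),
$$r+2\ \le\ \varepsilon(A\setminus H_i)\ \le\ |X_i|+(r-k-1),\tag{8}$$
so $|X_i|\ge k+3$.

By Lemma 6, subtracting from $X_i$ one of its own points gives a subset of $L\cap\Omega$, where $|\Omega|=7^k=O(1)$. As $r$ is large, some $k+1$ of the $X_i$ are translates of one set $X\subset L$.

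*Claim: if $u\in A\cap K$, or if $u\in X_j-X_j$ for some $j$, then $(X-X)\cup\{u\}$ is 3-modular.*

Let $I$ be an independent subset, so that $|I|\le k$. Write each $w\in I\setminus A$ as $a'_w-a_w$, with $a_w$ and $a'_w$ in a common fibre $X_{i(w)}$. We can choose the indices $i(w)$ distinct: use $j$ for $u$ if needed, and use other translates of $X$ for the rest. The $a_w$ are then independent modulo $K$, so $I\cup\{a_w:w\in I\setminus A\}$ is independent. Replacing each $w\in I\setminus A$ by $a'_w=w+a_w$ turns this into a subset of $A$ generating the same group. Hence $\operatorname{ind}I\le3$, proving the claim.

By the claim and Proposition A, $X$ is a prism in $L$, and $D(X)$ contains $A\cap K$ and every $X_j-X_j$. By Lemma 1, it follows that $\varepsilon(A\cap K)\le f(k)$ and that every $X_j-X_j$ is 3-modular. Proposition A now shows that every $X_j$ is a translate of a prism in $L$, so $|X_j|=k+3$. Therefore
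$$\varepsilon(A)\ \le\ f(k)+(r-k)(k+3)+\binom{r-k}{2}\ =\ f(r).$$

It remains to prove the second assertion, which is needed only for Theorem 2. Equality now holds throughout (8), so there is exactly one element $s_j\in A$ over $c_1-c_j$ for each $j\ge2$. Put $S=X_1\cup\{s_2,\dots,s_{r-k}\}$ and $Y=S\cup\{0\}$. For $x\in X_1$, the vectors $0-x$ and $s_j-x$ project to the lattice basis $-c_1,\dots,-c_{r-k}$. So $Y$ is a prism in $\mathbb Z^r$, in which the points outside $X_1$ have height zero.

Let $e,s\in S$ be distinct. Equality holds in (7) for $H_1$ and $e$, so every direction of $A/e$ comes from $A\cap H_1$. Hence the plane spanned by $e$ and $s$ contains a nonzero element of $A\cap H_1$, and this element is parallel to $s-e$. Thus all $f(r)$ directions of $Y-Y$ occur in $A$. Since $\varepsilon(A)\le f(r)$, there are no others. ∎

*Proof of Theorem 1.* Put $\delta(r)=s(3,r)-f(r)$. It is finite, since $s(3,r)\le7^r$, and nonnegative by Lemma 1. Let $r$ be large enough for Proposition C, and let $A$ consist of the columns of an extremal matrix and their negatives.

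If $A$ is dense, then $\delta(r)=0$. Otherwise some nonzero $e\in A$ satisfies
$$s(3,r)=\varepsilon(A)\le\varepsilon(A/e)+r+1\le s(3,r-1)+r+1,$$
so $\delta(r)\le\delta(r-1)-1$. Thus $\delta(r)\le\max\{0,\delta(r-1)-1\}$ for all large $r$, and $\delta$ is eventually zero. ∎

*Proof of Theorem 2.* Once $\delta(r-1)=0$, the second case above cannot occur. So every extremal matrix gives a dense set, and by Proposition C it has the directions of $Y-Y$ for some prism $Y$. Up to $\mathrm{GL}_r(\mathbb Z)$, the set $Y-Y$ is determined by the nonzero heights of $Y$, which are $(3)$, $(2,1)$ or $(1,1,1)$. All three types are extremal by Lemma 1.

To distinguish them, note that the plane spanned by $v$ and $x_j-x_i$ contains $2+h_i+h_j$ directions. A plane not containing $v$ contains at most three, as one sees by projecting modulo $v$. So the three types have $r-1$, $1$ and $0$ planes with five directions, respectively, and are pairwise inequivalent. ∎

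## References

1. G. Averkov and M. Schymura, *On the maximal number of columns of a Δ-modular integer matrix: bounds and computations*, arXiv:2111.06294.
2. V. Batyrev and B. Nill, *Multiples of lattice polytopes without interior lattice points*, arXiv:math/0602336.
3. I. Heller, *On linear systems with integral valued solutions*, Pacific J. Math. 7 (1957), 1351–1364.
4. M. E. Kroeker and B. Lund, *Ordinary lines, point degrees, and matroid density*, arXiv:2610.21415.
5. J. Lee, J. Paat, I. Stallknecht and L. Xu, *Polynomial upper bounds on the number of differing columns of Δ-modular integer programs*, arXiv:2105.08160.
6. J. Oxley and Z. Walsh, *2-modular matrices*, SIAM J. Discrete Math. 36 (2022), 1231–1248.
7. J. Paat, I. Stallknecht, Z. Walsh and L. Xu, *On the column number and forbidden submatrices for Δ-modular matrices*, SIAM J. Discrete Math. 38 (2024), 1–18.
8. J. Paat, Z. Walsh and L. Xu, *The column number for 3-modular matrices*, arXiv:2509.13463.
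9. E. Pribytkova, D. Gribanov, D. Taletskii and S. Moiseev, *On the column number of Delta-modular matrices: an $O(m^2\Delta)$ bound via the shifted Heller constant*, arXiv:2608.06215.
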